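# Stochastic resonance in a sinusoidal potential system: A proof at weak friction, beyond linear response

Claude

*Autonomous unpublished manuscript*

## Abstract

Stochastic resonance of an underdamped particle in a sinusoidal potential has been seen in numerical and analog simulations, where it was attributed to transitions between two dynamical states. Here we prove that it occurs at weak friction $\gamma$. The proof covers every drive frequency that is not an odd multiple of the well frequency, and all drive amplitudes $F$ up to any fixed multiple of $\gamma^{2/3}$. We obtain the exact limiting curve of input energy against temperature, with interwell motion included. The curve is explicit when $F\ll\gamma^{2/3}$, and it is the same whether or not the two dynamical states coexist. Saturation sets in at $F\sim\gamma^{2/3}$. The input energy exceeds that of the noiseless small-amplitude state by a factor of order $1/\gamma$.

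## I. Introduction

A driven nonlinear system shows stochastic resonance (SR) when its response passes through a maximum as the noise strength is raised [1,2]. The standard examples are bistable. Dykman, Stocks and coworkers showed, by linear response theory and analog experiments, that underdamped single wells can also show SR, because noise populates the orbits whose frequency matches the drive [3].

For periodic potentials, Kim and Sung computed the linear mobility numerically. They found a noise-assisted resonance near the well frequency, but no conventional SR [4]. Saikia, Jayannavar and Mahato found a peak of the input energy at finite drive. They related it to two coexisting trajectories, one of small amplitude (SA) and one of large amplitude (LA) [5]. Further simulations explored the parameter dependence [6]. Sawkmie and Mahato observed both the two states and the peak in an analog circuit [7]. Their circuit could not follow the particle into other wells, and for their longest drive periods no maximum was reached.

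To our knowledge, SR in this system has not been proved. In this work we prove it at weak friction by finding the limit of the input energy for the full nonlinear Langevin equation. The particle is treated as a noisy pendulum that absorbs energy in thin layers around its resonant orbits. There are two difficulties. Infinitely many resonances accumulate at the separatrix, and the drive may be much stronger than the friction.

Section II gives the model and the earlier theory. Section III sets up the estimates. Section IV contains the results, and Section V discusses their scope.

## II. SR in sinusoidal potential systems (earlier work)

In the units of Refs. [5,7], the Langevin equation is

$$\ddot x=-\gamma\dot x-\sin x+F\cos\omega t+\sqrt{2\gamma T}\,\xi(t),\tag{2.1}$$

where $\xi$ is unit Gaussian white noise. Put $v=\dot x$, $\theta=\omega t$ and $\tau=2\pi/\omega$. We take $x$ and $\theta$ modulo $2\pi$, so interwell motion is included.

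For $\gamma,T>0$, the law of the process converges to a unique time-periodic steady state. Its density in $(x,v,\theta)$ is smooth and positive, solves the Fokker–Planck equation, and has all moments (Ref. [8], Proposition 1). The quantifier of SR is the mean input energy per period, or hysteresis loop area,

$$\mathcal A(T)=\tau F\langle v\cos\theta\rangle .\tag{2.2}$$

It is continuous in $T$. Indeed, the balance $\gamma(\langle v^2\rangle-T)=F\langle v\cos\theta\rangle$ bounds $\langle v^2\rangle$ locally uniformly, and the steady state is unique.

Two earlier theories are close to ours. The first is linear response, in which $F\to0$ at fixed $\gamma$. It is rigorous [8], and a formal limit $\gamma\to0$ in the manner of Ref. [3] gives the case $\lambda=0$ of Eq. (4.3) below. It does not reach the coexistence region, where $F/\gamma$ is not small.

The second is the theory of an isolated resonance with diffusion, developed in plasma physics and stellar dynamics [9,10]. Our layer equation (3.12) and its $\kappa^{-3/2}$ saturation law are known there from formal asymptotics. What is new here is the proof that these layers determine the input energy of Eq. (2.1), and the consequences for SR.

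## III. Analytical setup

Fix $\omega>0$, not an odd integer. Put

$$\delta=\gamma^{1/3},\qquad \lambda=F/\delta^2 .$$

We assume that $0<\lambda\le\Lambda$, that $T$ lies in a compact subset of $(0,\infty)$, and that $\gamma$ is small. Constants $C$ depend only on $\omega$, $\Lambda$ and that set. We fix a smooth even cutoff $0\le\eta\le1$, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

### A. Pendulum model

Let $V=1-\cos x$ and $H=v^2/2+V$. A free orbit of energy $E\neq2$ has frequency $\Omega(E)$, with $\Omega'\ne0$. Its angle $\varphi=\Omega t$ is measured from $x=0$, so $v$ is even in $\varphi$.

An energy $E_r$ is *resonant* if $n\Omega(E_r)=\omega$ and $v$ contains a harmonic $\pm c_r\cos n\varphi$ with $c_r>0$. Let $s_r$ be the orbit average of $v^2$, and $\nu_r$ the number of orbits at that energy. The standard Fourier series of the Jacobi functions give the table below. Here $K$ and $\mathsf E$ are the complete elliptic integrals of modulus $k$, and $K'=K(\sqrt{1-k^2})$.

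| | Libration, $E=2k^2$ | Rotation, $E=2/k^2$ |
|---|---|---|
| $v(t)$ | $2k\,\mathrm{cn}\,t$ | $\pm(2/k)\,\mathrm{dn}(t/k)$ |
| $\Omega$ | $\pi/(2K)$ | $\pi/(kK)$ |
| $n$ | odd, $n>\omega$ | $n\ge1$ |
| $\nu_r$ | 1 | 2 |
| $c_r$ | $(4\omega/n)\,\mathrm{sech}(\omega K')$ | $(2\omega/n)\,\mathrm{sech}(\omega kK')$ |
| $s_r$ | $4(\mathsf E/K-1+k^2)$ | $4\mathsf E/(k^2K)$ |
| $\sigma,\ \epsilon$ | $2K,\ -1$ | $2kK,\ +1$ |

The last row gives $v(t+\sigma)=\epsilon v(t)$. The resonant energies are exactly the zeros of

$$d(E)=\epsilon e^{i\omega\sigma(E)}-1 .$$

The function $\sigma$ is smooth at $E=0$, and $d(0)\neq0$ by the assumption on $\omega$.

Write $\Delta=|E-2|$. At the separatrix, $\sigma=\ln(32/\Delta)+o(1)$ and $\Delta|\sigma'|\to1$. Thus $\Delta_r=|E_r-2|$ decreases geometrically in $n$.

For a small fixed $b\le\frac12$, the intervals $J_r=\{|E-E_r|\le b\Delta_r\}$ are disjoint and avoid $E=0$. On $J_r$ we have $|d|\ge|E-E_r|/(C\Delta_r)$. Off their union, $|d|\ge(1+E)^{-1/2}/C$.

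### B. Steady state

Let $d\mu=Z^{-1}e^{-H/T}dx\,dv\,d\theta/2\pi$, where

$$Z(T)=(2\pi)^{3/2}T^{1/2}e^{-1/T}I_0(1/T).$$

The scalar product and norm of $L^2(\mu)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Define

$$X=v\partial_x-\sin x\,\partial_v+\omega\partial_\theta,\qquad D=\partial_v,\qquad D^*=-\partial_v+v/T,$$

together with $g=v\cos\theta$ and $\|f\|_1=\|f\|+\|Df\|$. The operator $X$ is antisymmetric and annihilates functions of $H$.

Write the steady state as $h\,d\mu$ with $h=1+(F/T)U$. Then $U$ has mean zero and satisfies, exactly,

$$XU+\gamma TD^*DU-F\cos\theta\,D^*U=g,\qquad \frac{\mathcal A}{F^2}=\frac{\tau}{T}(g,U).\tag{3.1}$$

**Lemma 1.**

(a) $\|vf\|+\|D^*f\|\le C\|f\|_1$.

(b) For any function $p\ge0$, $\int pf^2d\mu\le C\|f\|_1^2\,\sup_{x,\theta}\int p\,dv$.

(c) $\|U\|_1$ is finite, and

$$\gamma T\|DU\|^2=(g,U)+\frac{F}{2T}(g,U^2).\tag{3.2}$$

(d) $\|U\|_1\le C(1+\|DU\|)$.

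*Proof.* Part (a) follows from $\|vf\|^2=T\|f\|^2+2T(vf,Df)$. For (b), use

$$\sup_v f^2e^{-v^2/2T}\le\int\left(2|fDf|+|v|f^2/T\right)e^{-v^2/2T}dv,$$

integrate over $(x,\theta)$, and apply (a).

For (c), note that $h$ solves the differential equation in (3.1) with zero right side. Test it with $h_m\eta(H/R)$, where $h_m=\min(h,m)$. The $X$ term vanishes. After an integration by parts, the terms with derivatives of the cutoff are at most $Cm\int_{H\ge R/2}h\,d\mu$. Letting $R\to\infty$ gives $\gamma T\|Dh_m\|\le F\|h_m\|$.

By (a), $\|vh_m\|\le C'\|h_m\|$ with $C'$ independent of $m$. So at least three quarters of $\|h_m\|^2$ comes from $|v|\le2C'$, where $h$ is bounded. Letting $m\to\infty$ gives $\|h\|_1<\infty$. Testing (3.1) with $U\eta(H/R)$ and letting $R\to\infty$ now yields (3.2).

For (d) we use the velocity-moment argument of Ref. [11]. Let $U_0(x,\theta)$ be the Gaussian velocity average of $U$. The Gaussian Poincaré inequality gives $\|U-U_0\|\le\sqrt T\|DU\|$.

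Test (3.1) with $\zeta=e^{V/T}\alpha$ and with $\zeta=ve^{V/T}\alpha$, where $\alpha=\alpha(x,\theta)$. The velocity averages of $X\zeta$ are $\omega e^{V/T}\alpha_\theta$ and $Te^{V/T}\alpha_x$. Therefore

$$\Big|\iint U_0\nabla\alpha\,dx\,d\theta\Big|\le C\|\alpha\|_{H^1}\,(1+\|DU\|+F\|U\|).$$

By Fourier series, $U_0$ is within $C(1+\|DU\|+F\|U\|)$ of a constant in $L^2$. Since $U$ has mean zero and $F$ is small, (d) follows. ∎

### C. How to remove the nonresonant motion?

Let $v(t)$ be the free motion started from $(x,v)$. Away from the resonances and the separatrix, put

$$B=\int_0^{\sigma(H)}e^{i\omega t}v(t)\,dt,\qquad \phi_0=\mathrm{Re}\,\frac{e^{i\theta}B}{d(H)} .$$

Since $(X+i\omega)B=d(H)\,v$, we have $X\phi_0=g$.

The path length in time $\sigma$ is at most $2\pi$, so $|B|\le2\pi$. The linearized flow grows at most like $e^t$, so $|DB|\le e^\sigma-1+v^2|\sigma'|$. Also $|Dd|=\omega|v\sigma'|$. At large energy, $\sigma=O(E^{-1/2})$ and $\sigma'=O(E^{-3/2})$. Hence

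$$|\phi_0|\le\frac{C\Delta_r}{|E-E_r|},\qquad |D\phi_0|\le\frac{C\Delta_r}{|E-E_r|^2}\qquad\text{on }J_r,\tag{3.3}$$

$$|\phi_0|\le C(1+|v|),\qquad |D\phi_0|\le C(1+1/\Delta)\qquad\text{elsewhere.}\tag{3.4}$$

We cut out the singularities with widths

$$\ell_0=\delta^{5/4},\qquad \ell_r=\delta\Delta_r^{1/3}.$$

For the separatrix and for infinity, set

$$Y_0=T\big(1-e^{(E-2)/T}\big)\,\eta\Big(\frac{E-2}{\ell_0}\Big)+T\big(1-\eta(\gamma E)\big),\qquad \chi_0=1+Y_0'-\frac{Y_0}T .$$

Then $\chi_0=0$ for $\Delta\le\ell_0/2$ and for $E\ge1/\gamma$. Moreover, $|\chi_0|\le C$ and $|\chi_0'|\le C/\Delta$.

If $\Delta_r<\ell_0/4$, then $\chi_0$ vanishes on $J_r$, and we put $Y_r=0$. Otherwise $\ell_r\le b\Delta_r$ for small $\delta$, and we put

$$Y_r=-\eta\Big(\frac{E-E_r}{\ell_r}\Big)\int_{E_r}^Ee^{(E-E')/T}\chi_0(E')\,dE' .$$

Finally, let

$$Y=Y_0+\sum_rY_r,\qquad \chi=1+Y'-Y/T,\qquad \phi=\chi(H)\phi_0 .$$

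The function $\chi$ is bounded. It vanishes for $\Delta\le\ell_0/8$, for $E\ge1/\gamma$, and on the part of each $J_r$ where $|E-E_r|\le\ell_r/2$. The term $Y_r$ contributes at most $C/\ell_r$ to $\chi'$, and only where $|E-E_r|\le\ell_r$. So $\phi$ is smooth and compactly supported, and it also obeys (3.3) and (3.4).

Because $D^*Y(H)=v(1-\chi)$, we obtain the exact splitting

$$g=X\phi+\cos\theta\,D^*Y(H).\tag{3.5}$$

**Lemma 2.** Let $q_r=\mathbf 1_{J_r}(H)\,[\,Y_r\cos\theta+\gamma TD\phi+F\phi\cos\theta\,]$. Then

$$\gamma\|U\|_1^2\le C,\qquad (g,U)=\sum_r(q_r,DU)+o(1),\qquad |(q_r,DU)|\le C\sqrt{n\Delta_r}.\tag{3.6}$$

*Proof.* At fixed $x$, the set $\{v:|H-E_*|\le\ell\}$ has length at most $C\sqrt\ell$, for any $E_*$. By (3.3) and a dyadic sum, the $v$-integrals of $Y_r^2$, $\phi^2$ and $(D\phi)^2$ over $H\in J_r$ are at most $C$ times

$$\ell_r^{5/2},\qquad \Delta_r^2\ell_r^{-3/2},\qquad \Delta_r^2\ell_r^{-7/2},$$

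respectively. Since $|v|\,dv=dE$, the integral of $|v\phi|$ is at most $C\Delta_r|\ln\delta|$. Each of these bounds contains a positive power of $\Delta_r$, so each is summable over $r$.

Near the separatrix, $Y_0^2$ contributes $C\ell_0^{5/2}$, and $(D\phi)^2$ contributes $C\ell_0^{-3/2}$ outside the $J_r$. At large energy we use (3.4) and $|Y_0|\le C\gamma^{1/2}|v|$. Lemma 1(a,b) now gives

$$\|YU\|\le C\delta^{5/4}\|U\|_1,\quad \|\phi U\|\le C\delta^{-3/4}\|U\|_1,\quad \|UD\phi\|\le C\delta^{-7/4}\|U\|_1,\tag{3.7}$$

$$|(g\phi,U)|\le(|g\phi|,1)^{1/2}(|g\phi|,U^2)^{1/2}\le C|\ln\delta|\,\|U\|_1 .\tag{3.8}$$

We also have $\sup|\phi|\le C\delta^{-3/2}$. Put $N=\gamma^{1/2}\|U\|_1$. We estimate the two terms on the right of (3.2) in turn.

*The quadratic term.* By (3.5),

$$(g,U^2)=(X\phi,U^2)+2(YU\cos\theta,DU).$$

Testing (3.1) with $\phi U$ gives

$$\tfrac12(X\phi,U^2)=\gamma T(DU,\,UD\phi+\phi DU)-F(\cos\theta\,D^*U,\phi U)-(g\phi,U).$$

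Insert (3.7), (3.8), $\gamma=\delta^3$ and $F\le\Lambda\delta^2$. This yields $|(g,U^2)|\le C\delta^{5/4}\|U\|_1^2+C|\ln\delta|\,\|U\|_1$, and so

$$F|(g,U^2)|\le C\delta^{1/4}N^2+C\delta^{1/2}|\ln\delta|\,N .\tag{3.9}$$

*The linear term.* Use (3.5) again, and test (3.1) with $\phi$. Since $(g,\phi)=\frac12\int X(\chi\phi_0^2)\,d\mu=0$, we get

$$(g,U)=(q,DU)-\frac FT(g\phi,U),\qquad q=Y\cos\theta+\gamma TD\phi+F\phi\cos\theta.\tag{3.10}$$

By (3.8), the term $(F/T)(g\phi,U)$ is $O(\delta^{1/2}|\ln\delta|\,N)$.

The density of $H$ under $\mu$ is at most $C\sigma(E)e^{-E/T}$, and $\sigma\le Cn$ on $J_r$. Hence

$$\|q_r\|^2\le Cn\left(\ell_r^3+\gamma^2\Delta_r^2\ell_r^{-3}+F^2\Delta_r^2\ell_r^{-1}\right)\le C\gamma\,n\Delta_r,\tag{3.11}$$

$$\Big\|q-\sum_rq_r\Big\|^2\le C\left[\Big(\ell_0^3+\frac{\gamma^2}{\ell_0}\Big)|\ln\delta|+F^2+\mu\Big(H\ge\frac1{2\gamma}\Big)\right]=o(\gamma).$$

It follows that $|(g,U)|\le CN$. Combining this with (3.2), (3.9) and Lemma 1(d) gives

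$$N^2\le C\gamma+CN+C\delta^{1/4}N^2 .$$

Since $N$ is finite, $N\le C$ for small $\delta$. The other two claims follow from (3.10) and the bounds on $q$. ∎

### D. Resonance layer

On the cylinder $(y,\psi)\in\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, let $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ refer to the measure $dy\,d\psi/2\pi$. For $\kappa\ge0$, consider distribution solutions of

$$yw_\psi+\kappa\cos\psi\,w_y-w_{yy}=\cos\psi,\qquad w_y\in L^2 .\tag{3.12}$$

**Lemma 3.** Equation (3.12) has a solution, unique up to a constant. The function

$$G(\kappa)=\frac2\pi|w_y|_2^2$$

is continuous and positive, with $G(0)=1$ and $G(\kappa)\le3\kappa^{-3/2}$.

Moreover, let $P\in C_c^\infty(\mathbb R)$ equal $-y$ near 0, and put $f=(1+P')\sin\psi/y$. Then

$$|w_y|_2^2=\langle P\cos\psi+f_y+\kappa f\cos\psi,\ w_y\rangle .\tag{3.13}$$

*Proof.* A solution for each $\kappa$ is constructed in Step 1 of the proof of the Theorem, which does not use this lemma. Let $w$ be any solution, and let $w_0(y)$ be its $\psi$-average.

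*Behaviour at infinity.* Write $w=w^\circ(\psi)+\int_0^yw_y$. Integrate (3.12) against a test function $\alpha(y)$ with $\int y\alpha\,dy\ne0$. This shows that $\int y\alpha w\,dy$, and hence $w^\circ$, is in $L^2(d\psi)$. So $w$ is locally square integrable, and its norm on $S_R=\{R/2\le|y|\le R\}$ is $O(R)$.

Put $z=w-w_0-\sin\psi/y$. On $|y|>1$, both $z_y$ and $yz_\psi-z_{yy}$ are in $L^2$. Take a cutoff $\alpha$ equal to 1 on one half of $S_R$, supported on the same side in $R/4\le|y|\le2R$. Multiply the equation for each Fourier mode $z_m$, $m\neq0$, by $\alpha^2z_m^*$ and take imaginary parts. Summing the resulting bounds in square gives

$$\|z\|_{L^2(S_R)}=O(1/R).\tag{3.14}$$

*Uniqueness.* Let $\eta_R=\eta(y/R)$. Test (3.12) with $\eta_Rw$, first truncating its Fourier series. The cutoff errors are $\langle\eta_R'w,w_y\rangle$ and $\frac\kappa2\langle\eta_R'\cos\psi,w^2-w_0^2\rangle$. They tend to zero because $w_y$ and $w-w_0$ tend to zero in $L^2(S_R)$. Thus

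$$|w_y|_2^2=\lim_{R\to\infty}\langle\eta_R\cos\psi,w\rangle .\tag{3.15}$$

The same argument shows that the difference of two solutions has zero $y$-derivative. The equation then makes it constant. Also $G>0$, since $w_y=0$ is incompatible with (3.12).

*The identity and continuity.* Test (3.12) with $\eta_Rf$. Using $yf_\psi=(1+P')\cos\psi$ and (3.15), we obtain (3.13).

By (3.13), $|w_y|_2$ is locally bounded in $\kappa$. Let $\kappa_i\to\kappa$, and take a subsequence along which $w_y$ converges weakly. Then $yw_\psi$ converges as a distribution, by (3.12). So does

$$w_\psi=\partial_y(yw_\psi)-y\partial_\psi w_y.\tag{3.16}$$

Hence $w$ converges, modulo constants, to the solution at $\kappa$. The right side of (3.13) is linear in $w_y$, so $G$ is continuous.

*The value at zero.* For $\kappa=0$ the solution is $w=\mathrm{Re}\,e^{i\psi}\int_0^\infty e^{-iyt-t^3/3}dt$. Plancherel's formula gives $|w_y|_2^2=\pi/2$.

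*Decay.* Average (3.12) over $\psi$ and integrate once. This gives

$$w_0'=\kappa\int w\cos\psi\,\frac{d\psi}{2\pi},$$

where the integration constant vanishes by (3.14) and $w_0'\in L^2$. By (3.14) and (3.15), $w_0'$ is integrable and $\int w_0'\,dy=\kappa|w_y|_2^2$.

The function $\varsigma=\sqrt{y^2+2\kappa(1-\sin\psi)}$ is annihilated by $y\partial_\psi+\kappa\cos\psi\,\partial_y$. Test (3.12) with the compactly supported Lipschitz function

$$\zeta=\mathrm{sgn}(y)\,(\varsigma-2\sqrt\kappa)_+\,\eta(\varsigma/R).$$

The transport term vanishes. So does the source term, since $\zeta$ is odd in $y$. Hence $\langle w_y,\zeta_y\rangle=0$. Here $\zeta_y=(1-e_\kappa)\beta_R(\varsigma)$, with

$$e_\kappa=1-\frac{|y|}{\varsigma}\mathbf 1_{\varsigma>2\sqrt\kappa},\qquad \beta_R(t)=\frac{d}{dt}\big[(t-2\sqrt\kappa)\,\eta(t/R)\big].$$

As $R\to\infty$, $\beta_R\to1$ boundedly, and $\beta_R(\varsigma)-\beta_R(|y|)\to0$ in $L^2$. Also $0\le e_\kappa\le1$ everywhere, and $e_\kappa\le2\kappa/y^2$ for $|y|>2\sqrt\kappa$. So $|e_\kappa|_2^2\le\frac{13}3\sqrt\kappa$. In the limit,

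$$\kappa|w_y|_2^2=\int w_0'\,dy=\langle e_\kappa,w_y\rangle\le|e_\kappa|_2\,|w_y|_2 .$$

Therefore $G\le\frac{26}{3\pi}\kappa^{-3/2}\le3\kappa^{-3/2}$. ∎

## IV. Analytical results

### A. The two dynamical states

We first locate the coexistence region, using the standard subharmonic Melnikov argument [12]. For $\omega<1$, let $E_1$ be the resonant libration energy with $n=1$.

**Proposition.** Let $T=0$, $\frac23<\omega<1$ and $F=\rho\gamma$. For fixed $\rho>0$ and small enough $\gamma$, the following hold.

(i) There is a stable $\tau$-periodic SA orbit. Its input energy is

$$\mathcal A_{SA}=\frac{\pi\omega\gamma F^2}{(1-\omega^2)^2}\,(1+o(1)).\tag{4.1}$$

(ii) There is also a stable $\tau$-periodic LA orbit near the energy $E_1$ if

$$\rho>\rho_c=\frac{2s_1}{c_1}=\frac2\omega\Big(\frac{\mathsf E}K-1+k^2\Big)\cosh(\omega K').\tag{4.2}$$

(iii) If $\rho$ is small enough, the SA orbit is the only stable $\tau$-periodic orbit.

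*Proof.* The period map has determinant $e^{-\gamma\tau}<1$. At $\gamma=0$, the well bottom has nonreal multipliers $e^{\pm i\tau}$. It therefore continues to a stable orbit $x=F\cos\omega t/(1-\omega^2)+o(F)$. Evaluating $\gamma\oint v^2dt$ gives (i).

Near $E_1$, one period changes $(E,\varphi)$ by

$$\Big(\gamma\tau\big[\tfrac12\rho c_1\cos\varphi-s_1+O(|E-E_1|+\gamma)\big],\ \ \tau(\Omega(E)-\omega)+O(\gamma)\Big),$$

with smooth remainders. Divide the first component by $\gamma$. For $\rho>\rho_c$, the implicit function theorem then gives two fixed points, with opposite signs of $\sin\varphi$. At these points the Jacobian $\mathsf J$ satisfies

$$\det(\mathsf J-1)=\tfrac12\gamma\tau^2\rho c_1\Omega'\sin\varphi+O(\gamma^2).$$

This is positive at one of them. There $0<\mathrm{tr}\,\mathsf J<1+\det\mathsf J<2$, which proves (ii).

On any $\tau$-periodic orbit, $\gamma\oint v^2dt=F\oint v\cos\omega t\,dt$. So the mean of $v^2$ is at most $\rho^2/2$. For small $\rho$, the equation of motion then makes $v$ uniformly small and $x$ nearly constant, with $\oint\sin x\,dt=0$. The orbit thus stays near an equilibrium. By local uniqueness it is either the SA orbit or the unstable continuation of the barrier top. ∎

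### B. The stochastic resonance

Define

$$\Phi(T,\lambda)=\frac{\pi\tau^2}{8\,T\,Z(T)}\sum_r\frac{\nu_rc_r^2}{|\Omega'(E_r)|}\,e^{-E_r/T}\,G(\kappa_r),\qquad \kappa_r=\frac{\lambda c_r}{2|n\Omega'(E_r)|^{1/3}(Ts_r)^{2/3}} .\tag{4.3}$$

The function $G$ is bounded, and $c_r^2/|\Omega'(E_r)|\le C\Delta_r$. So the series converges geometrically, and $\Phi$ is continuous and positive for $T>0$, $\lambda\ge0$.

**Theorem.** Suppose that $\omega>0$ is not an odd integer. For every $\Lambda>0$ and $0<T_1<T_2<\infty$,

$$\lim_{\gamma\to0}\ \sup_{T_1\le T\le T_2}\ \sup_{0<F\le\Lambda\gamma^{2/3}}\left|\frac{\mathcal A(T)}{F^2}-\Phi\Big(T,\frac F{\gamma^{2/3}}\Big)\right|=0 .\tag{4.4}$$

*Proof.* It suffices to treat a sequence with $\gamma\to0$ along which $T$ and $\lambda$ converge. We use the same letters for their limits. By Lemma 2 and dominated convergence, we need only find the limit of $(q_r,DU)$ near one resonant orbit.

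Write $c=c_r$, $s=s_r$ and $a=n\Omega'(E_r)$. Let $v_r(\varphi)$ be the velocity on the orbit. Use the coordinates

$$y=(E-E_r)/\delta,\qquad \varphi,\qquad \psi=n\varphi-\theta,$$

adding $\pi$ to $\psi$ for a backward rotation. A bar denotes the $\varphi$-average at fixed $(y,\psi)$, so that $\overline{v_r\cos\theta}=\frac c2\cos\psi$. In these coordinates,

$$X=\Omega\partial_\varphi+(n\Omega-\omega)\partial_\psi,\qquad D=\delta^{-1}v\partial_y+\mathcal V,\qquad d\mu=\delta M(E)\,dy\frac{d\varphi}{2\pi}\frac{d\psi}{2\pi}.$$

Here $\mathcal V$ is a smooth vector field in the angles, and $M=2\pi e^{-E/T}/(Z\Omega)$.

*Step 1: the limit equation.* Put $u=\delta U$ and $j=\delta^2DU$, and extend $j$ by zero outside $J_r$. By Lemma 2, $j$ is bounded in $L^2(dy\,d\varphi\,d\psi)$. Pass to a subsequence with weak limit $j_*$. By Lemma 1(b), for fixed $R$,

$$\int_{|y|\le R}(\delta u)^2\,dy\,d\varphi\,d\psi\le C\delta^3(R\delta)^{1/2}\|U\|_1^2\to0 .\tag{4.5}$$

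All remaining limits in this step are in the sense of distributions.

We have $j=v\partial_yu+\mathcal V(\delta u)$. Locally, $v-v_r$ and all its derivatives are $O(\delta)$. So (4.5) gives $v_r\partial_yu\to j_*$.

Equation (3.1) becomes

$$\delta^{-1}Xu=g+T\delta Dj-\delta vj-\lambda j\cos\theta+\frac\lambda Tg\,\delta u .\tag{4.6}$$

Its right side tends to $v_r\cos\theta+Tv_r\partial_yj_*-\lambda j_*\cos\theta$.

Multiply (4.6) by $\delta$, and use (4.5) with $n\Omega-\omega=a\delta y+O(\delta^2)$. This gives $\partial_\varphi u\to0$, hence $u-\bar u\to0$, and therefore $v_r\partial_y\bar u\to j_*$. Multiplying by $v_r$ and averaging, we find

$$\partial_y\bar u\to Q:=\overline{v_rj_*}/s\in L^2,\qquad j_*=v_rQ .$$

Next average (4.6) over $\varphi$. The term $\Omega\partial_\varphi u$ drops out, and

$$ay\,\partial_\psi\bar u\to\tfrac c2\cos\psi+TsQ_y-\tfrac{\lambda c}2Q\cos\psi .$$

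By the identity (3.16), $\partial_\psi\bar u$ converges too. So $\bar u$ converges, modulo constants, to some $W$ with $W_y=Q$ and

$$ayW_\psi+\tfrac{\lambda c}2\cos\psi\,W_y-TsW_{yy}=\tfrac c2\cos\psi .$$

Now rescale:

$$L=\Big(\frac{Ts}{|a|}\Big)^{1/3},\qquad W(y,\psi)=\frac c{2|a|L}\,w\big(y/L,\ \psi\,\mathrm{sgn}\,a\big).\tag{4.7}$$

Then $w$ solves (3.12) with $\kappa=\kappa_r$. Since $\lambda\ge0$ is arbitrary, this also proves the existence claimed in Lemma 3.

*Step 2: the absorbed energy.* Only one Fourier mode of $X\phi_0=g$ is resonant on $J_r$. It contributes $c(E)\sin\psi/[2(n\Omega-\omega)]$ to $\phi_0$, where $c(E_r)=c$. The remainder is smooth across $E_r$. Hence, locally uniformly and with derivatives,

$$\frac{Y_r}\delta\to\hat Y=-y\,\eta\big(y/\Delta_r^{1/3}\big),\qquad \delta\phi\to\hat\phi=(1+\hat Y')\frac{c\sin\psi}{2ay}.$$

By (3.3), $|q_r|/\delta\le C_r/(1+|y|)$, with $C_r$ independent of $\delta$. So $q_r/\delta$ converges strongly in $L^2$ to $\hat Y\cos\theta+Tv_r\hat\phi_y+\lambda\hat\phi\cos\theta$.

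Pair this with the weak limit $j_*=v_rW_y$. The contribution of the orbit to $(q_r,DU)$ tends to

$$M(E_r)\Big\langle\tfrac c2\hat Y\cos\psi+Ts\hat\phi_y+\tfrac{\lambda c}2\hat\phi\cos\psi,\ W_y\Big\rangle=M(E_r)\frac{\pi c^2}{8|a|}G(\kappa_r).$$

The equality follows from (4.7) and (3.13), with $P(y)=\hat Y(Ly)/L$. By uniqueness, the value does not depend on the subsequence.

Finally, $M(E_r)=n\tau e^{-E_r/T}/Z$. Summing over orbits and using (3.1) proves (4.4). ∎

Since $G(0)=1$, the explicit curve $\Phi(T,0)$ is the limit whenever $F=o(\gamma^{2/3})$. The exponent $2/3$ is sharp, because Lemma 3 gives $\Phi(T,\lambda)\to0$ as $\lambda\to\infty$.

**Corollary 1 (occurrence of SR).** Let $\omega$ be as in the Theorem. For any $\Lambda>0$ and any factor $S>1$, there are temperatures $0<T_1<1<T_2$ and a number $\gamma_0>0$ such that

$$\mathcal A(1)>S\max\{\mathcal A(T_1),\mathcal A(T_2)\}>0$$

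whenever $\gamma<\gamma_0$ and $0<F\le\Lambda\gamma^{2/3}$. In particular, $\mathcal A$ attains its maximum over $[T_1,T_2]$ in the interior.

*Proof.* The resonant energies have a positive minimum $E_{\min}$. So $\Phi\le Ce^{-E_{\min}/T}/(TZ)$, with $C$ depending only on $\omega$. This bound vanishes as $T\to0$, where $Z\sim2\pi T$. It also vanishes as $T\to\infty$. On the other hand, $\Phi(1,\lambda)$ has a positive minimum on $[0,\Lambda]$. Choose $T_1$ and $T_2$ accordingly and apply (4.4). ∎

**Corollary 2 (role of the two states).** Let $\frac23<\omega<1$ and $F=\rho\gamma$. As $\gamma\to0$, $\mathcal A/F^2$ tends to the same curve $\Phi(T,0)$ for every fixed $\rho>0$, whether or not the LA state exists. Moreover,

$$\frac{\mathcal A(T)}{\mathcal A_{SA}}\sim\frac{(1-\omega^2)^2\,\Phi(T,0)}{\pi\omega\gamma}.$$

*Proof.* Here $\lambda=\rho\gamma^{1/3}\to0$. Combine the Theorem with the Proposition. ∎

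**Corollary 3 (number of peaks).**

(i) If $0<\omega\le0.8$, then $\Phi(\cdot,0)$ has exactly one critical point. It is a maximum at some $T_*\in[0.47,1.38]$, determined by

$$\langle E\rangle_{\rm res}=\frac32T+1-\frac{I_1(1/T)}{I_0(1/T)} .\tag{4.8}$$

Here $\langle\cdot\rangle_{\rm res}$ weights the resonances by their terms in (4.3) at $\lambda=0$.

(ii) If $\omega<1$ is close enough to 1, then $\Phi(\cdot,0)$ has at least two local maxima.

*Proof.* With $\beta=1/T$, and with averages of $H$ taken under $\mu$,

$$\partial_\beta\ln\Phi=T+\langle H\rangle-\langle E\rangle_{\rm res},\qquad \partial_\beta^2\ln\Phi=-T^2-\mathrm{Var}\,H+\mathrm{Var}_{\rm res}E .$$

The first formula gives (4.8).

The quantity $\pi/(2K)$ is the arithmetic–geometric mean of $1$ and $\sqrt{1-k^2}$, so it is at least $(1-k^2)^{1/4}$. Every resonance has $\Omega\le0.8$. Hence $1-k^2\le0.8^4$ for librations and $1-k^2\le0.4^4$ for rotations. All $E_r$ therefore lie in $[1.18,2.06]$, and $\mathrm{Var}_{\rm res}E\le0.44^2<0.2$.

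The bound $I_1(\beta)/I_0(\beta)\ge\beta/(1+\sqrt{1+\beta^2})$ of Ref. [13] gives $I_1/I_0\ge1-T$. So the right side of (4.8) lies between $\frac32T$ and $\frac52T$, and every critical point lies in $[0.47,1.38]$.

The kinetic energy alone gives $\mathrm{Var}\,H\ge T^2/2$. At a critical point, therefore,

$$\partial_\beta^2\ln\Phi<-\tfrac32(0.47)^2+0.2<0 .$$

Every critical point is a strict maximum, and $\Phi$ vanishes at both ends. This proves (i).

As $\omega\uparrow1$, we have $E_1\to0$, $c_1^2\sim2E_1$ and $|\Omega'(E_1)|\to\frac18$. The $E_1$ term of $\Phi$ thus tends to zero at fixed $T$, but is of order $1/E_1$ at $T=E_1$.

By dominated convergence, the sum of the other terms tends to a positive function that vanishes as $T\to0$ and as $T\to\infty$. Choose $T_a<T_b<T_c$ so that this function is larger at $T_b$ than at $T_a$ and $T_c$. For $\omega$ near 1, we have $E_1<T_a$ and

$$\Phi(0^+)<\Phi(E_1)>\Phi(T_a)<\Phi(T_b)>\Phi(T_c).$$

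This proves (ii). ∎

These statements pass to $\mathcal A$ by uniform convergence, when $\gamma\to0$ with $F=o(\gamma^{2/3})$. In case (i), the maximizers of $\mathcal A$ on any compact temperature interval containing $T_*$ converge to $T_*$. In case (ii), $\mathcal A$ has at least two peaks for small $\gamma$.

The lower peak in (ii) comes from intrawell motion, and the upper one from orbits near or above the barrier. A similar pair of peaks has been reported for underdamped double wells [14].

## V. Discussion and Conclusion

SR of the input energy in a sinusoidal potential was previously supported by simulations at selected parameter values. At weak friction it now follows from the Langevin equation, with an exact limiting curve and an arbitrarily large contrast. The drive need not be close to the well frequency.

Corollary 3(i) covers all the drive periods, $7.943\le\tau\le8.2$, at which Ref. [7] measured temperature curves. These include the periods for which no maximum could be reached.

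The result also separates two thresholds. The LA state appears at $F\sim\gamma$, but the limiting curve changes only at the larger scale $F\sim\gamma^{2/3}$. Coexistence of the two states is therefore not needed for the peak, and its onset does not alter the peak at leading order.

The theorem is asymptotic, and the proof gives no numerical value for $\gamma_0$. It therefore does not certify the particular values $\gamma\approx0.12$, $F=0.2$ of Refs. [5,7]. There $\delta\approx0.5$ is not small, and the peak observed for $\tau=8$, near $T=0.2$, lies below the interval of Corollary 3. We claim no quantitative agreement at those values, where switching between the two states may well shape the curve. The limit $T\to0$ at fixed $\gamma$ is also outside the theorem.
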